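# THE RADIUS OF CONVERGENCE OF THE INSTANTON EXPANSION IN SU(N) SEIBERG-WITTEN THEORY WITH ADJOINT MATTER

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The instanton expansion of the prepotential for $\mathcal N=2$ supersymmetric $SU(N)$ gauge theory, with an adjoint hypermultiplet of mass $m$, is studied at finite coupling by means of the elliptic Calogero-Moser curves. Its radius of convergence in $q=e^{2\pi i\tau}$ is proved to be strictly less than 1, for all $N\ge2$, all $m\neq0$, and all complex order parameters at which no charged perturbative state is massless. This contrasts with the Nekrasov partition function, which generically converges in the whole unit disc. The radius is identified with the first point where the renormalization group flow meets a singular curve. At small mass it is evaluated explicitly, and found to be governed by magnetic hypermultiplets. The large order behavior of the instanton corrections is derived in the same regime, including its constant factor.

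## I. INTRODUCTION

The $\mathcal N=2$ gauge theory with a massive adjoint hypermultiplet was solved by Seiberg and Witten [1] for $SU(2)$, and by Donagi and Witten [2] for $SU(N)$. Its curves are the spectral curves of the elliptic Calogero-Moser system [3,4]. D'Hoker and Phong [5] parametrized these curves by a monic polynomial $H(k)=\prod_{i=1}^N(k-k_i)$. They derived a renormalization group equation which generates, order by order, the expansion

$$
\mathcal F=\frac\tau2\sum_{i=1}^N a_i^2+\mathcal F^{\rm pert}+\mathcal F^{\rm inst},\qquad 
\mathcal F^{\rm inst}=\frac1{2\pi i}\sum_{n=1}^\infty F_n(a,m)\,q^n , \tag{1.1}
$$

and they evaluated $F_1$ and $F_2$. Nekrasov and Okounkov [6,7] later obtained all the $F_n$ as limits, for $\epsilon_1,\epsilon_2\to0$, of the coefficients of $\epsilon_1\epsilon_2\log Z$, where $Z$ is the instanton partition function.

The convergence of $Z$ is now well understood. Arnaudo, Bonelli and Tanzini [8] gave a lower bound for its radius. Le Floch [9] proved that its radius of absolute convergence is exactly 1, for generic $a$ and $m$ and for $\epsilon_1/\epsilon_2\notin[0,\infty)$. For $SU(2)$, a positive radius has also been established in the semi-classical limit of the associated conformal block [10]. These results do not determine where (1.1) converges.

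Our aim is to settle this question. Set $a_{ij}=a_i-a_j$, and call $(a,m)$ *admissible* if $m\ne0$ and $a_{ij}\neq0,\pm m$ for $i\ne j$. Let $R(a,m)$ be the radius of convergence of (1.1) in the sense of several complex variables. This is the supremum of the numbers $R'$ such that the series converges uniformly on $|q|\le R'$, for order parameters in some neighborhood of $a$. For almost every $a$, it coincides with the radius of the numerical series $\sum F_n(a,m)q^n$. We establish three results, for all $N\geq2$.

**(A)** *For every admissible $(a,m)$,*

$$
0<R(a,m)<1. \tag{1.2}
$$

*The curves with order parameters $a$ are smooth for $0<|q|<R$. Their polynomial $H$ extends continuously to $|q|=R$, and at least one curve on this circle is singular.*

**(B)** *Let the $a_i$ be distinct, and let $m=|m|e^{i\phi}$ tend to $0$ with $\phi$ fixed. Then*

$$
R(a,m)=\exp\Big(-2\pi\max_{i\ne j}\,{\rm Im}\,\frac{m}{a_{ij}}+o(|m|)\Big). \tag{1.3}
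$$

**(C)** *Suppose that the maximum in (1.3) is attained by a single ordered pair, say $(1,2)$, as is the case for generic $a$ and $\phi$. Then for each sufficiently small $|m|$ we have $R=|e^{2\pi i\tau_c}|$ and*

$$
F_n(a,m)\sim C\,\frac{e^{-2\pi in\tau_c}}{n^3\log^2n}\qquad(n\to\infty), \tag{1.4}
$$

*where, in terms of the one-loop functions $\psi_i$ of (6.1),*

$$
C=-\frac{a_{12}^4}{4m^2}\big(1+O(m)\big),\qquad
\frac1{\tau_c}=\frac{a_{12}}m+\frac{(\psi_1-\psi_2)(a,a_{12})}{a_{12}}+O(m). \tag{1.5}
$$

Thus the unit disc of convergence of $Z$ does not survive the Seiberg-Witten limit. By Cauchy's estimates, for almost every $a$, the functions $\epsilon_1\epsilon_2\log Z$ cannot remain holomorphic and uniformly bounded on a disc of radius larger than $R$. Formula (1.3) has a simple interpretation. At small $m$, the magnetic hypermultiplets have masses close to $|\tau a_{ij}-m|$, and the series converges until the first of them becomes massless.

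Several of these features have precedents. The action of S-duality on $\mathcal F$, order by order in $m$, was developed in [11,12]. Hollowood and Kumar [13] noted for $SU(2)$ that the mass expansion is under control at strong coupling only when $|\tau a|\gg|m|$. The law $n^{-3}\log^{-2}n$ is familiar from the conifold point of the quintic [14]. It was proposed on similar grounds for asymptotically free $SU(2)$ theories in [15]. The main difficulty in proving such a law is to show that no other singularity lies closer. To our knowledge, (A)–(C) are new for every $N$.

Section II reviews the curves. Section III gives an a priori estimate for the renormalization group flow. In Section IV we show, using Teichmüller theory, that the flow must meet a singular curve. In Section V we show that the prepotential cannot be holomorphic there, which completes the proof of (A). Results (B) and (C) are derived in Section VI. At finite mass, we obtain a geometric characterization of $R$ but no closed formula.

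## II. THE SPECTRAL CURVES AND THE INSTANTON EXPANSION

In this section we recall the construction of [5]. We normalize the base torus to $\Sigma=\mathbf C/(\mathbf Z+\tau\mathbf Z)$, and shift the $k_i$ of [5] by $m/2$. We do not impose $\sum a_i=0$, since the $F_n$ depend only on the differences $a_{ij}$.

### (a) The Curves

Set $\mu=m/2\pi i$, and let $\theta(z)=\sum_{\nu\in\mathbf Z+1/2}(-1)^{\nu-1/2}e^{i\pi\tau\nu^2+2\pi i\nu z}$. The curve $\Gamma$ is given by

$$
\Phi(k,z)\equiv\theta(z-\mu\partial_k)H(k)=\sum_{\nu\in\mathbf Z+1/2}(-1)^{\nu-1/2}e^{i\pi\tau\nu^2+2\pi i\nu z}H(k-\nu m)=0 . \tag{2.1}
$$

It lies in the ruled surface over $\Sigma$ with fiber coordinate $k\in\mathbf P^1$ and identifications $(k,z)\sim(k,z+1)\sim(k-m,z+\tau)$. The function $p$ below is single-valued on $\Gamma$, and $\lambda$ is the Seiberg-Witten differential:

$$
p=k-\mu\frac{\theta'(z)}{\theta(z)},\qquad \lambda=p\,dz . \tag{2.2}
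$$

We shall need the following facts, valid for $m\ne0$.

- The curve $\Gamma$ is an $N$-sheeted cover of $\Sigma$, of arithmetic genus $N$ [2,3]. It has a single point $P$ with $k=\infty$. This is a smooth point over $z=0$, near which $k=N\mu/z+O(1)$. All residues of $\lambda$ lie in $\mu\mathbf Z$, so a homology class determines its period modulo $m\mathbf Z$.

- The curve $\Gamma$ is reduced and irreducible. Indeed, on a component of degree $d$ not containing $P$, the trace of $k$ would be entire, of period 1, and would decrease by $dm$ under $z\to z+\tau$. No such function exists.

- If $H$ is varied by a polynomial $G$ of degree less than $N$, then $\lambda$ varies by $\omega_G=-\Phi_G\,dz/\partial_k\Phi$, where $\Phi_G$ is (2.1) with $G$ in place of $H$. Near $P$, $\partial_k\Phi$ has exact order $k^{N-2}$ and $\Phi_G=O(k^{\deg G-1})$. For smooth $\Gamma$, the $\omega_G$ are therefore all the holomorphic differentials, and $\omega_G$ vanishes at $P$ when $\deg G\le N-2$.

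Let $A_i,B_i$ be a canonical homology basis of a smooth curve, and set $a_i=\oint_{A_i}\lambda$, $a_{Di}=\oint_{B_i}\lambda$. By the last fact, $(a,\tau)$ are local coordinates on the space of smooth curves. The forms $\omega_i=\partial\lambda/\partial a_i$ are the normalized holomorphic differentials, and $\tau_{ij}=\partial a_{Di}/\partial a_j$ is the period matrix.

In terms of $p$, the equation of the curve reads

$$
Q(p,z)\equiv\frac{\Phi}{\theta}=H(p)+\sum_{n\ge2}c_n(z)(-\mu)^nH^{(n)}(p)=0,\qquad
\sum_{n\ge0}c_nx^n=e^{-x\theta'/\theta}\,\frac{\theta(z+x)}{\theta(z)} . \tag{2.3}
$$

For $n\ge2$, $c_n$ is a polynomial without constant term in the derivatives of $\log\theta$ of order at least two. The product formula for $\theta$ gives

$$
c_n(z)=O\big(e^{-2\pi|{\rm Im}\,z|}\big),\qquad |{\rm Im}\,z|\le\tfrac12{\rm Im}\,\tau . \tag{2.4}
$$

This is uniform when ${\rm Im}\,\tau$ and the distance from $z$ to the lattice are bounded below.

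Now let $\tau'=(\alpha\tau+\beta)/J$, with $J=c\tau+d$, be a modular transform of $\tau$. Then $\theta(z/J|\tau')$ is a constant multiple of $e^{\pi icz^2/J}\theta(z|\tau)$. It follows from (2.3) that

$$
Q_{H,m,\tau}(p,z)=Q_{\tilde H,\,m/J,\,\tau'}(p,z/J),\qquad \tilde H=\exp\big(-\pi ic\mu^2\partial_k^2/J\big)H . \tag{2.5}
$$

### (b) The Instanton Expansion

Suppose that the $k_i$ are distinct and that $m^2|q|^{1/2}$ is small. By (2.4), the roots of $Q$ on the line ${\rm Im}\,z=\frac12{\rm Im}\,\tau$ are $p_i=k_i+O(m^2|q|^{1/2})$. We take the $A_i$ to be the $N$ lifts of this line. Their periods are invariant under $\tau\to\tau+1$, and hence holomorphic in $q$. The inverse function theorem then determines $H=H(a,m,q)$.

More precisely, fix $a^0$ with distinct entries, $M>0$ and $q_0<1$. There is a $\delta>0$ such that $H$ is holomorphic, with $k_i-a_i=O(m^2|q|^{1/2})$, on the domain

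$$
|a-a^0|<\delta,\qquad\big(|m|<M,\ |q|<\delta\big)\quad\text{or}\quad\big(|m|<\delta,\ |q|<q_0\big). \tag{2.6}
$$

Let $(a,m)$ be admissible and let $q\to0$. For bounded $z$, the curve tends to

$$
e^{2\pi iz}=\frac{H(k+m/2)}{H(k-m/2)}, \tag{2.7}
$$

which is the graph of a rational function of degree $N$. For large $|{\rm Im}\,z|$, the sheets are separated by (2.4). Hence, for small $q\ne0$, *the curve is smooth and its branch points stay at a bounded distance from the real axis.* The complement of the $A_i$ is connected, and we complete them to a canonical basis with $\oint_{B_i}dz=\tau$. Note that $dz=\sum\omega_i$.

Let ${\rm Tr}$ denote the sum over the sheets, and introduce the moments

$$
u_j=\int_0^1{\rm Tr}\,p^j(x+iy)\,dx,\qquad 0<y<{\rm Im}\,\tau,\quad 1\le j\le N . \tag{2.8}
$$

They are independent of $y$. By (2.3), $u_j$ is a symmetric polynomial in the $k_i$, homogeneous of degree $j$ in the $k_i$ and $m$, which reduces to $\sum k_i^j$ at $m=0$. In particular $u_1=\sum k_i=\sum a_i$ and $u_2=\sum k_i^2$. The renormalization group equation of [5] takes the form

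$$
\frac{\partial a_{Di}}{\partial\tau}=\frac12\frac{\partial u_2}{\partial a_i} . \tag{2.9}
$$

Accordingly, we normalize the $a$-independent part of the $F_n$ by

$$
\sum_{n\ge1}nF_nq^n=\frac12\sum_i(k_i^2-a_i^2), \tag{2.10}
$$

and we have

$$
a_D=\tau a+\psi(a,m)+\nabla_a\mathcal F^{\rm inst}, \tag{2.11}
$$

with $\psi$ independent of $\tau$. On the domain (2.6), $\mathcal F^{\rm inst}$ is holomorphic and $O(m^2)$.

## III. THE RENORMALIZATION GROUP FLOW

By the flow we mean the variation of $H$ with $\tau$ at fixed $a$ and $m$. We show here that it can stop only at a singular curve.

### (a) An A Priori Estimate

Set $\rho=|m|+\max_j|u_j|^{1/j}$, which is comparable to $|m|+\max_i|k_i|$. We claim that

$$
\Big|\frac{\partial u_j}{\partial\tau}\Big|\le C\rho^j,\qquad
\Big|\frac{\partial u_j}{\partial a_i}\Big|\le C\rho^{j-1}({\rm Im}\,\tau_{ii})^{1/2} \tag{3.1}
$$

on every smooth curve, for every canonical homology basis. The constant $C$ depends only on $N$ and on a compact set containing $\tau$.

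Write $z=x+iy$ and $t={\rm Im}\,\tau$. Let $\chi(y)$ be smooth, equal to 0 for $y\le t/3$ and to 1 for $y\ge2t/3$. Over $0\le y\le t$, define

$$
\Omega=(\partial_\tau p)\,dz+d(\chi p), \tag{3.2}
$$

where $\partial_\tau$ is taken at fixed $a$ and $z$. The form $(\partial_\tau p)dz$ is holomorphic for $|y|<t$. At the ramification points this holds because $dz/\partial_k\Phi$ is holomorphic. Over $z=0$ it holds because the polar parts of $k$ and of $\theta'/\theta$ do not depend on $\tau$.

Differentiating $p(z+\tau)=p(z)$ with respect to $\tau$ shows that (3.2) near $y=t$ matches (3.2) near $y=0$. Thus $\Omega$ is a smooth closed form on $\Gamma$. It is the Lie derivative of $\lambda$ along $\partial_\tau+\chi\partial_z$, so its periods are

$$
\oint_{A_i}\Omega=0,\qquad \oint_{B_i}\Omega=\partial_\tau a_{Di} .
$$

The bilinear relation for $\int\Omega\wedge\omega_i$ reproduces (2.9). The same relation for $\Omega$ and $\bar\Omega$ gives $\int\Omega\wedge\bar\Omega=0$. Hence the two types of $\Omega$ have the same $L^2$ norm:

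$$
\|\Omega^{1,0}\|=\|\Omega^{0,1}\|=\|p\,\bar\partial\chi\|\le C\rho . \tag{3.3}
$$

Here we used that $|p|\le C\rho$ on the strip $t/3\le y\le2t/3$, by (2.3).

On the preimage of a horizontal line, $\chi$ is constant and $p^{j-1}dp$ is exact. Integrating over this preimage, we obtain

$$
\partial_\tau u_j=j\oint p^{j-1}\Omega,\qquad \partial_{a_i}u_j=j\oint p^{j-1}\omega_i .
$$

We average over the lines in the strip and apply the Cauchy-Schwarz inequality. Since $\|\omega_i\|^2$ is a fixed multiple of ${\rm Im}\,\tau_{ii}$, this proves (3.1).

### (b) Continuation of the Flow

Fix $m\neq0$, and set $v_j=u_j^{N!/j}$ and $V=1+\sum|v_j|^2$. Then (3.1) implies

$$
|\partial_\tau v_j|\le CV^{1/2},\qquad |\partial_{a_i}v_j|\le CV^{1/2}({\rm Im}\,\tau_{ii})^{1/2} . \tag{3.4}
$$

Consider a path of finite length along which either $a$ is fixed or the $\tau_{ij}$ are bounded, with $\tau$ in a compact set. Along it $\log V$ is Lipschitz, so $H$ is bounded and has a limit. If the limiting curve is smooth, then $(a,\tau)$ are local coordinates near it, and the continuation proceeds.

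For admissible $(a,m)$, let $r\in(0,1]$ be the largest number such that $H(a,m,q)$ continues holomorphically to $|q|<r$, with smooth curves for $q\ne0$. On each smaller closed disc, the solution extends to nearby values of $a$. By (2.10),

$$
R\ge r>0 . \tag{3.5}
$$

If $r<1$, then $H$ is Lipschitz up to $|q|=r$. Since $r$ is maximal, at least one curve on this circle is singular.

## IV. THE EXISTENCE OF A SINGULAR CURVE

In this section we prove that $r<1$. Suppose instead that $r=1$, so that the curves are smooth for all $\tau$ in the upper half plane. We first show that their branch points cannot move along $\tau=it$. We then let $t\to0$ and find that $a_{ij}=\pm m$ for some pair, contrary to admissibility.

### (a) Rigidity of the Branch Points

The idea of this step, that a holomorphic disc parametrized by a period must be a Teichmüller disc, goes back to Kra and McMullen [16].

The pointed curves $(\Gamma,P)$ define a holomorphic map from the upper half plane to Teichmüller space. By the theorem of Royden, extended to pointed curves by Earle and Kra [17], such a map does not increase distances from the hyperbolic metric of curvature $-4$ to the Teichmüller metric. Let $\Gamma_t$ be the curve at $\tau=it$. For $t_1>t_2$, there is then a $K$-quasiconformal homeomorphism

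$$
f:\Gamma_{t_1}\to\Gamma_{t_2},\qquad K=t_1/t_2, \tag{4.1}
$$

which preserves $P$ and the homology basis.

On $\Gamma_t$, the harmonic forms $dx$ and $dy/t$ have periods independent of $t$, and their squared norms are $Nt$ and $N/t$. A $K$-quasiconformal map multiplies the squared norm of a 1-form by at most $K$. Hence

$$
\|f^*dx\|^2\le KNt_2=Nt_1=\|dx\|^2_{\Gamma_{t_1}} .
$$

A harmonic form is the unique closed form of least norm in its class, so $f^*dx=dx$. The same argument for $f^{-1}$ and $dy/t$ gives $f^*(dy/t_2)=dy/t_1$.

Since $f(P)=P$, the map $f$ covers the linear map $x+iy\mapsto x+iyt_2/t_1$ of the base tori. The branch points of $\Gamma_t$ are therefore $x_b+ity_b$, with $x_b,y_b\in\mathbf R/\mathbf Z$ independent of $t$. By Section II.(b), they stay at a bounded distance from the real axis as $t\to\infty$. Thus $y_b=0$, and

$$
\text{the branch points are fixed real points }x_b\text{, for all }t>0 . \tag{4.2}
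$$

In particular, the $A_i$ remain the $N$ lifts of the line $y=t/2$ for all $t$.

### (b) The Limit of Infinite Coupling

We may assume $\sum a_i=0$, so that ${\rm Tr}\,p=0$. Set $\zeta=z/\tau$ and $\hat p=\tau p$, so that $\lambda=\hat p\,d\zeta$. By (2.5) and homogeneity, $(\hat p,\zeta)$ describes a curve (2.3) with mass $m$, modulus $i/t$, and a monic polynomial $\hat H$. The $A_i$ are the lifts of the circle ${\rm Re}\,\zeta=\frac12$, which has length $1/t$. The mean value of $\hat p$ on $A_i$ is $\tau a_i$.

Let $s$ be the largest modulus of a root of $\hat H$. We claim that $s\to0$ as $t\to0$. By (2.3) and (2.4), $\hat p=O(s+|m|)$ on this circle. On the connected arc where $|{\rm Im}\,\zeta|\ge L$, the $N$ values of $\hat p$ agree with the roots of $\hat H$ up to $\varepsilon_L(s+|m|)$, where $\varepsilon_L\to0$ as $L\to\infty$. By continuity, one sheet stays within $2N\varepsilon_L(s+|m|)$ of a root of modulus $s$ along the whole arc. Taking its mean value, we find

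$$
s\le t\max_i|a_i|+C(\varepsilon_L+Lt)(s+|m|) .
$$

The claim follows on letting first $t\to0$ and then $L\to\infty$.

Thus $\hat H\to k^N$. For bounded $\zeta$, the curve tends to

$$
e^{2\pi i\zeta}=\Big(\frac{k+m/2}{k-m/2}\Big)^N, \tag{4.3}
$$

which is the connected unramified $N$-fold cover of the cylinder $\mathbf C/\mathbf Z$. By (4.2) the branch points lie at $\zeta=-ix_b/t$, so no $x_b$ is an integer.

Choose $\kappa>0$ such that $2\kappa$ is less than the distance from each $x_b$ to $\mathbf Z$. Over $|{\rm Im}\,\zeta|\le2\kappa/t$ the curve is unramified, and it is therefore the same cyclic cover. On this region, $\hat p$ is a single meromorphic function $\hat p(\zeta)$ of period $N$, whose poles are at the integers. We place $P$ at $\zeta=0$. By (2.2), the residue at $\zeta=1$ is then $-\mu$.

On the cylinder $1\le{\rm Im}\,\zeta\le2\kappa/t$, the function $\hat p$ is bounded uniformly in $t$. Its constant Fourier mode vanishes, because ${\rm Tr}\,\hat p=0$. Hence $\hat p$ is exponentially small in $1/t$ on the line ${\rm Im}\,\zeta=\kappa/t$. Equations (2.3) and (2.4), applied on this line, show that $\hat H-k^N$ is exponentially small. Applied once more, they show that all the sheets are exponentially small for $\kappa/t\le|{\rm Im}\,\zeta|\le1/(2t)$.

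Up to exponentially small errors, the $a_i$ are therefore the integrals of $\hat p\,d\zeta$ along the segments

$$
{\rm Re}\,\zeta=l+\tfrac12,\qquad |{\rm Im}\,\zeta|\le\kappa/t,\qquad l=0,\dots,N-1 .
$$

We apply the residue theorem to the rectangle between the segments $l=0$ and $l=1$. Its horizontal sides are negligible, so two of the $a_i$ differ by $\pm2\pi i\mu+o(1)=\pm m+o(1)$. Since the $a_i$ do not depend on $t$, this contradicts admissibility. We conclude that

$$
r<1 . \tag{4.4}
$$

## V. THE RADIUS OF CONVERGENCE

It remains to exclude that the prepotential stays holomorphic where the curve degenerates. We show that even the series for $\nabla_a\mathcal F^{\rm inst}$ cannot converge beyond $|q|=r$ on a neighborhood of $a$. No assumption is made on the type of the singular curve.

Suppose that it does converge. Let $X_0=(a,\tau_0)$ be a point with $|q|=r$ at which the limiting curve is singular. By (2.11), the functions $a_D$ and $\tau_{ij}$ extend holomorphically to a small ball $W$ around $X_0$ in the variables $X=(a,\tau)$, and they are bounded there.

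Starting from the points of $W$ on the flow, we continue $H$ and the homology basis along all paths in $W$ on which the curves remain smooth. Let $W'\subset W$ be the open set reached in this way. By analytic continuation, each curve so obtained has the given $a_D(X)$ and $\tau_{ij}(X)$ as its periods.

### (a) The Continuation is Single-Valued

Let $\Gamma$ and $\Gamma'$ be reached at the same point $X$, with $2a_{12}\notin m\mathbf Z$. They have the same period matrix. By the precise form of Torelli's theorem [18], there is an isomorphism $\iota:\Gamma\to\Gamma'$ which carries one homology basis to the other, up to an overall sign.

Since $\sum a_i=\sum k_i$, all the differences $\omega_i-\omega_j$ vanish at $P$, by Section II.(a). If $\iota(P)\ne P'$, these two points are common zeroes of $N-1$ independent differentials. By Riemann-Roch, $\Gamma'$ is then hyperelliptic, and its involution exchanges the two points. Composing with this involution, we may assume in all cases that $\iota(P)=P'$.

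As $dz=\sum\omega_i$, we have $z'\circ\iota=\pm z$. By (2.2), the function $p'\circ\iota\mp p$ has no poles, so it is constant. Thus $\iota^*\lambda'-\lambda$ is a constant multiple of $dz$. With the lower sign, integration over $A_1-A_2$ gives $a_{12}\equiv-a_{12}$ modulo $m\mathbf Z$, which was excluded. With the upper sign, the constant vanishes because ${\rm Tr}\,p=\sum a_i$, and the two polynomials coincide. By continuity, $H$ is single-valued on all of $W'$.

### (b) The Continuation Extends to the Whole Ball

We use an argument of Radó type. The curves (2.1) form a linear system on a compact surface, so the singular members form an algebraic set which depends analytically on $\tau$. Shrinking $W$, we obtain a non-zero polynomial $\Delta(H,\tau)$ in the coefficients of $H$, holomorphic in $\tau$, which vanishes on all singular curves.

By (3.4), $|dv_j|\le CV^{1/2}$ on $W'$. This has two consequences. First, $|\Delta|/V^M$ is locally Lipschitz on $W'$ with a uniform constant, if $M$ is large. Second, the complex Hessian of $\log V$ is bounded above by $\sum|dv_j|^2/V\le C'$. Therefore

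$$
U=\log|\Delta|-M\log V+MC'|X|^2 \tag{5.1}
$$

is plurisubharmonic on $W'$. It is not identically $-\infty$, since $X\mapsto(H,\tau)$ is an open map.

Join a point $X\in W'$ by a segment to a point of $W\setminus W'$, and stop at the first point outside $W'$. By Section III.(b), $H$ has a limit there, and the limiting curve is singular. Hence

$$
|\Delta|/V^M\le C\,{\rm dist}(X,W\setminus W') .
$$

It follows that $U$, extended by $-\infty$, is plurisubharmonic on $W$. Thus $W\setminus W'$ is a closed pluripolar set.

Such a set has real codimension at least two, so almost every ray from a given point of $W'$ misses it. By (3.4), $H$ is then bounded on $W'$. Closed pluripolar sets are removable for bounded holomorphic functions, so $H$ is holomorphic on $W$.

Moreover, ${\rm Im}\,\tau_{ij}$ is positive definite on all of $W$, by the minimum principle. The monodromy on homology over $W'$ is trivial, since a class is determined by the periods of the $\omega_i$, and these are single-valued.

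### (c) No Curve in the Ball is Singular

For each non-zero $(n,n')\in\mathbf Z^{2N}$, the function $n\cdot a+n'\cdot a_D$ has a non-zero differential at $X_0$, because ${\rm Im}\,\tau_{ij}>0$. Choose a complex line $X_0+sX_1$ which meets $W'$, and along which none of these countably many differentials vanishes. The curves on this line are smooth for small $s\ne0$.

We now use the stable reduction criterion [19]. A family of curves of genus $N\ge2$ with trivial monodromy on homology has a stable model over the $s$-disc, *without base change*. The genera of the components of its central fiber add up to $N$.

Take a smooth surface which dominates both this model and our family. Our central curve is irreducible and singular, so its normalization has genus less than $N$. Some component $\Gamma_1$ of the stable fiber, of positive genus, must therefore be contracted to a singular point $(k_0,z_0)$ of our curve.

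Let $\gamma$ be a non-separating loop in $\Gamma_1$ which avoids the other components. It defines a non-zero class $(n,n')$ on the nearby fibers. Near $\gamma$, the function $s$ vanishes to first order on $\Gamma_1$, so $k-k_0$ and $z-z_0$ are both $O(s)$. By (2.2),

$$
n\cdot a+n'\cdot a_D={\rm const}+\oint_\gamma(k-k_0)\,dz={\rm const}+O(s^2), \tag{5.2}
$$

where the constant lies in $m\mathbf Z$. This contradicts the choice of the line.

Together with (3.5) and (4.4), we have shown that $\mathcal F^{\rm inst}$ and $\nabla_a\mathcal F^{\rm inst}$ both have the radius $R=r<1$. This proves (A).

Finally, the functions $n^{-1}\log|F_n|$ are plurisubharmonic in $a$, and locally uniformly bounded above. By Hartogs' lemma, $-\log R$ is the upper semicontinuous regularization of their upper limit. The two differ only on a pluripolar set [20]. Hence $R$ is the radius of the numerical series for almost every $a$.

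## VI. SMALL MASS AND LARGE ORDER BEHAVIOR

### (a) The S-Duality Equation

Let $\tau$ lie in a compact set and let $m$ be small. Outside a small disc around $z=0$, the curve consists of $N$ separate copies of $\Sigma$. We take $A_i,B_i$ to be the lifts of the cycles $1,\tau$ to the $i$-th copy, and set

$$
g(a,m,\tau)=a_D-\tau a=\psi+\nabla_a\mathcal F^{\rm inst} .
$$

Letting $\tau\to i\infty$, we find that $\psi_i$ is the integral of $(p_i-a_i)dz$ along ${\rm Re}\,z=\frac12$ on the curve (2.7). An integration by parts gives

$$
\begin{aligned}
\psi_i(a,m)&=\frac1{2\pi i}\sum_{j\ne i}\int_{-m/2}^{m/2}\log\frac{x+a_{ij}+m/2}{x+a_{ij}-m/2}\,dx\\
&=\frac1{2\pi i}\sum_{j\ne i}\Big[(a_{ij}+m)\log\Big(1+\frac m{a_{ij}}\Big)+(a_{ij}-m)\log\Big(1-\frac m{a_{ij}}\Big)\Big].
\end{aligned} \tag{6.1}
$$

This is the gradient of the one-loop prepotential of [5]. It is $O(m^2)$.

In the frame (2.5), the periods are given by $Ja'=ca_D+da$ and $Ja_D'=\alpha a_D+\beta a$. Since $\alpha-c\tau'=1/J$, we obtain

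$$
g(a,m,\tau)=J^2g(a',\sigma,\tau'),\qquad a'=a+cJ\,g(a',\sigma,\tau'),\qquad\sigma=\frac mJ . \tag{6.2}
$$

The polynomial $\tilde H$ of (2.5) is $H(a',\sigma,q')$, with $q'=e^{2\pi i\tau'}$. Equation (6.2) is a form of the S-duality of [11,12]. We shall use it to continue $g$ and $H$ toward all rational points of the real axis at once.

### (b) The Lower Bound for the Radius

Fix $a^0$ and $\phi$. Set

$$
T=\max_{i\ne j}{\rm Im}\frac{e^{i\phi}}{a^0_{ij}}\ge0,\qquad 
K_\varepsilon=\Big\{\sigma:{\rm Im}\frac{e^{i\phi}}\sigma\ge T+\varepsilon\Big\}\cup\{0\} .
$$

For $\varepsilon>0$, $K_\varepsilon$ is a closed disc which contains $0$ and none of the $a^0_{ij}$. Thus $\psi(a',\sigma)$ is holomorphic and $O(\sigma^2)$ for $\sigma\in K_\varepsilon$ and $a'$ near $a^0$. We choose $\delta$ in (2.6) for $M=2/\varepsilon$ and $q_0=e^{-\pi}$.

Let ${\rm Im}\,\tau>(T+\varepsilon)|m|$, and choose a modular transformation with ${\rm Im}\,\tau'>\frac12$ and $c\ge0$. If $c=0$, we are already in the domain (2.6). If $c\ge1$, then ${\rm Im}\,J\ge{\rm Im}\,\tau$, so $\sigma\in K_\varepsilon$. Either $|\sigma|<\delta$, or else $|J|\le|m|/\delta$ and

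$$
{\rm Im}\,\tau'=\frac{{\rm Im}\,\tau}{|J|^2}\ge\frac{\varepsilon\delta^2}{|m|} .
$$

For small $|m|$, the point $(\sigma,q')$ lies in (2.6) in both cases. Hence $|g(a',\sigma,\tau')|\le C|\sigma|^2$. Using $|J|\ge c\,{\rm Im}\,\tau$, we obtain

$$
|cJ\,g(a',\sigma,\tau')|\le C\,\frac{c|m|^2}{|J|}\le C\,\frac{|m|^2}{{\rm Im}\,\tau}\le\frac C\varepsilon|m| . \tag{6.3}
$$

This bound is independent of $c$ and $d$. By Cauchy's estimates, the equation for $a'$ in (6.2) is a contraction when $|m|$ is small. It has a unique solution $a'=a+O(m)$, holomorphic in $a$ near $a^0$ and in $\tau$. Then (6.2) and (2.5) define $g$ and $H$.

The result does not depend on the modular transformation chosen. Indeed, at fixed $\tau$, all the above conditions persist as $|m|$ decreases to 0. Two choices give real analytic functions of $|m|$, which agree near 0 by (6.2).

Thus $g$ is holomorphic on the half plane ${\rm Im}\,\tau>(T+\varepsilon)|m|$. It has period 1 in $\tau$, so the series for $\nabla_a\mathcal F^{\rm inst}$ converges there. By Section V,

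$$
R\ge e^{-2\pi(T+\varepsilon)|m|}\qquad\text{for small }|m| . \tag{6.4}
$$

### (c) The Upper Bound for the Radius

We now set $a=a^0$. If $T=0$, then (1.3) follows from (6.4) and (1.2). Let $0<\varepsilon<T$, and suppose that the series converges on ${\rm Im}\,\tau>(T-\varepsilon)|m|$ for a sequence $m\to0$.

Take $J=\tau$ and $\tau'=-1/\tau$. In the variable $\sigma=m/\tau$, this half plane is the interior of the disc $K_{-\varepsilon}$. It contains a point $\sigma_0$ among the $a_{ij}$, and $\tau^{-2}g(a,m,\tau)$ is single-valued on it.

Choose a loop in this disc which starts inside $K_\varepsilon$, avoids all the $a_{ij}$, and winds once around $\sigma_0$ alone. Along the loop, $\tau=O(m)$ and $q'$ is exponentially small. We may therefore solve (6.2) by contraction along the loop, with $\psi$ continued analytically. The solution is the analytic continuation of the one found in (b), and it satisfies

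$$
\tau^{-2}g(a,m,\tau)=\psi(a,\sigma)+O(m) .
$$

It follows that $\psi(a,\sigma)$ has no monodromy around $\sigma_0$.

Now choose $i$ such that $a_i-\sigma_0$ is one of the $a_l$, while $a_i+\sigma_0$ is not. By (6.1), the only term of $\psi_i$ which is singular at $\sigma_0$ is $(\sigma_0-\sigma)\log(1-\sigma/\sigma_0)/2\pi i$. Its monodromy is non-zero. This contradiction proves (B).

### (d) The Large Order Behavior

Suppose that the maximum is attained only by $(1,2)$, so that $T>0$. We study $u=\frac12\sum k_i^2$, whose coefficients are the $nF_n$ by (2.10). By (2.5), $u$ differs from the same expression for $\tilde H$ by a holomorphic function of $\tau$ alone.

*Continuation away from the singularity*

Let $D$ be a small disc around $a_{12}$. If $\varepsilon$ is small enough, each $\sigma\in K_{-\varepsilon}\setminus D$ is joined to 0 by a segment which keeps a fixed distance from all the $a_{ij}$. The argument of (b) applies to these values of $\sigma$, with $T-\varepsilon$ in place of $\varepsilon$ in the estimates. It continues $u$ to ${\rm Im}\,\tau>(T-\varepsilon)|m|$, except where $\sigma\in D$.

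For $c\ge2$ we have ${\rm Im}(e^{i\phi}/\sigma)>2(T-\varepsilon)$, so the exception occurs only for $c=1$. By periodicity, it suffices to treat $J=\tau$.

*The local solution*

For $\sigma$ near $a_{12}$ and $a'$ near $a$, (6.1) gives

$$
g(a',\sigma,\tau')=\frac{a'_{12}}{2\pi i}\,\xi\,\mathbf e+G(a',\sigma),\qquad \xi=b\log b,\qquad b=1-\frac\sigma{a'_{12}} . \tag{6.5}
$$

Here $\mathbf e=(1,-1,0,\dots,0)$, and $G$ is holomorphic and bounded uniformly in $m$.

We first treat $b$ and $\xi$ as independent variables, in a small bidisc independent of $m$. The equation $a'=a+(m/\sigma)g$ has a holomorphic solution $a'(\sigma,\xi)=a+O(m)$. The equation $\sigma=(1-b)a'_{12}(\sigma,\xi)$ then has a holomorphic solution

$$
\sigma=S(b,\xi)=(1-b)a_{12}+O(m),\qquad\partial_\xi S=\frac m{\pi i}\big(1+O(m)\big) .
$$

Define $\sigma_c=S(0,0)$ and $\tau_c=m/\sigma_c$. Then $\sigma_c=a_{12}+\tau_c(G_1-G_2)$, which gives the second formula of (1.5). We may also write

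$$
\eta\equiv\frac{\sigma_c-\sigma}{a_{12}}=E_1b-E_2\xi,\qquad E_1=1+O(m),\qquad E_2=\frac m{\pi ia_{12}}\big(1+O(m)\big), \tag{6.6}
$$

with $E_1$ and $E_2$ holomorphic in $(b,\xi)$. Since $T>0$, the argument of $E_2$ lies in a fixed closed subinterval of $(-\pi/2,\pi/2)$.

We now impose $b=e^\ell$ and $\xi=\ell e^\ell$, on the half strip ${\rm Re}\,\ell<-L$, $|{\rm Im}\,\ell|<4\pi$. For a large $L$ independent of $m$, we have ${\rm Re}(E_1-E_2\ell)>\frac12$ there. The map

$$
\ell\ \mapsto\ \log\eta=\ell+\log(E_1-E_2\ell) \tag{6.7}
$$

has derivative $1+O(m)$, so it is univalent. Its image contains the half strip ${\rm Re}\log\eta<-L-1$, $|{\rm Im}\log\eta|<3\pi$.

This solves (6.2) on a disc of fixed radius around $\sigma_c$, slit along $\eta\le0$. We choose $D$ well inside this disc. On the overlap with the previous region, $\ell=\log\eta+O(m)$ is the principal logarithm, and the two solutions agree by uniqueness.

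Set $q_c=e^{2\pi i\tau_c}$. We have shown that $u$ is holomorphic on a disc of radius larger than $|q_c|$, slit along an arc which leaves $q_c$ outward, transversally to the circle $|q|=|q_c|$.

*The singular term*

Fix $m$ and let $\eta\to0$. From now on $E_1$ and $E_2$ denote the values at $b=\xi=0$. Both $b$ and $\xi$ are $O(\eta)$, so (6.6) gives

$$
\xi=\frac{E_1b-\eta}{E_2}+O(\eta^2),\qquad b=\frac{\eta}{E_1-E_2\ell}+O(\eta^2) .
$$

The function $u$ is holomorphic in $(\sigma,\xi)$. Up to a function of $\tau$ and terms of order $q'$, it equals $\frac12\sum a_i'^2$. Thus $\partial_\xi u=(ma_{12}/2\pi i)(1+O(m))$ at $(\sigma_c,0)$, and

$$
u=(\text{linear function of }\eta)+\tfrac12a_{12}^2\big(1+O(m)\big)\,b+O(\eta^2), \tag{6.8}
$$

where the coefficient of $b$ is independent of $\eta$.

By (6.7), $\ell\sim\log\eta$ and $d\ell/d\log\eta=1+O(1/\ell)$. Cauchy's estimates allow us to differentiate the error terms in a smaller sector, and we find

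$$
\frac{d^2b}{d\eta^2}\sim\frac1{E_2\,\eta\log^2\eta} .
$$

Put $w=q/q_c$. To first order in $\eta$, we have $1-w=-2\pi i(m/a_{12})(1+O(m))\,\eta$. Therefore

$$
\frac{d^2u}{dw^2}\sim\frac C{(1-w)\log^2(1-w)},\qquad C=-\frac{a_{12}^4}{4m^2}\big(1+O(m)\big) . \tag{6.9}
$$

We finally apply the transfer theorem of Flajolet and Odlyzko [21]. It concerns a function holomorphic on $|w|<1+\varepsilon'$, $|\arg(w-1)|>\vartheta$, for some $\varepsilon'>0$ and $\vartheta<\pi/2$. If the function is asymptotic to $(1-w)^{-1}\log^{-2}(1-w)$ as $w\to1$ in this domain, its Taylor coefficients are asymptotic to $\log^{-2}n$.

The coefficient of $w^{n-2}$ in (6.9) is $n^2(n-1)F_nq_c^n$, and (1.4) follows. The construction is locally uniform in $a$, and $\tau_c$ depends continuously on $a$, so $R=|q_c|$. This proves (C).

For $SU(2)$, for example, (6.1) gives $(\psi_1-\psi_2)(a,a_{12})=2a_{12}\log2/\pi i$, and the singularity is located at

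$$
\frac1{\tau_c}=\frac{a_{12}}m+\frac{2\log2}{\pi i}+O(m) . \tag{6.10}
$$

## REFERENCES

[1] Seiberg, N. and E. Witten, "Monopoles, duality and chiral symmetry breaking in N=2 supersymmetric QCD", Nucl. Phys. **B431** (1994) 484, hep-th/9408099.

[2] Donagi, R. and E. Witten, "Supersymmetric Yang-Mills theory and integrable systems", Nucl. Phys. **B460** (1996) 299, hep-th/9510101.

[3] Krichever, I.M., "Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles", Funct. Anal. Appl. **14** (1980) 282.

[4] Martinec, E., "Integrable structures in supersymmetric gauge and string theory", hep-th/9510204.

[5] D'Hoker, E. and D.H. Phong, "Calogero-Moser systems in SU(N) Seiberg-Witten theory", Nucl. Phys. **B513** (1998) 405, hep-th/9709053.

[6] Nekrasov, N., "Seiberg-Witten prepotential from instanton counting", hep-th/0206161.

[7] Nekrasov, N. and A. Okounkov, "Seiberg-Witten theory and random partitions", hep-th/0306238.

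[8] Arnaudo, P., G. Bonelli, and A. Tanzini, "On the convergence of Nekrasov functions", arXiv:2212.06741.

[9] Le Floch, B., "Convergence of Nekrasov instanton sum with adjoint matter", arXiv:2602.19425.

[10] Desiraju, H., P. Ghosal, and A. Prokhorov, "Proof of Zamolodchikov conjecture for semi-classical conformal blocks on the torus", arXiv:2407.05839.

[11] Minahan, J.A., D. Nemeschansky, and N.P. Warner, "Instanton expansions for mass deformed N=4 super Yang-Mills theories", hep-th/9710146.

[12] Billò, M., M. Frau, F. Fucito, A. Lerda, and J.F. Morales, "S-duality and the prepotential in N=2* theories (I): the ADE algebras", arXiv:1507.07709.

[13] Hollowood, T.J. and S.P. Kumar, "Partition function of N=2* SYM on a large four-sphere", arXiv:1509.00716.

[14] Candelas, P., X. de la Ossa, P. Green, and L. Parkes, "A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory", Nucl. Phys. **B359** (1991) 21.

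[15] Konishi, Y. and M. Naka, "Geometric engineering of Seiberg-Witten theories with massive hypermultiplets", hep-th/0212020.

[16] Kra, I., "The Carathéodory metric on abelian Teichmüller disks", J. Analyse Math. **40** (1981) 129; McMullen, C., "Billiards and Teichmüller curves on Hilbert modular surfaces", J. Amer. Math. Soc. **16** (2003) 857.

[17] Royden, H.L., "Automorphisms and isometries of Teichmüller space", Ann. of Math. Studies **66** (1971) 369; Earle, C.J. and I. Kra, "On holomorphic mappings between Teichmüller spaces", in *Contributions to Analysis*, Academic Press (1974) 107.

[18] Milne, J.S., "Jacobian varieties", in *Arithmetic Geometry*, Springer (1986), Section 12.

[19] Deligne, P. and D. Mumford, "The irreducibility of the space of curves of given genus", Publ. Math. IHES **36** (1969) 75, Theorem 2.4; Grothendieck, A., SGA 7 I, Exposé IX, Lecture Notes in Math. **288** (1972).

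[20] Bedford, E. and B.A. Taylor, "A new capacity for plurisubharmonic functions", Acta Math. **149** (1982) 1.

[21] Flajolet, P. and A. Odlyzko, "Singularity analysis of generating functions", SIAM J. Discrete Math. **3** (1990) 216.
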